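# Adiabatic preparation of vortex lattices at arbitrary interaction strength

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove, within Gross–Pitaevskii theory, that any ground state of an optical flux lattice can be reached from a uniform condensate at rest along a path of unique ground states. The lattice, its depth and the strength of the repulsion are arbitrary. The protocol is explicit. It uses local Raman couplings to one extra internal level, whose scattering lengths must obey a mild inequality. For periodic vortex lattices we bound the heating per particle at finite ramp time, uniformly in the system size. A second protocol needs only two levels, provided the interactions are state independent and the vortex lattice is coreless with nonzero phase stiffness. We also show that simply raising the lattice intensity can fail, however slowly this is done.

## I. Introduction

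Vortices usually enter a Bose–Einstein condensate (BEC) from its edge, and they order only after energy has been removed [1]. This is a serious obstacle at the high flux densities of optical flux lattices [2]. Baur and Cooper [3] observed that a multicomponent condensate can avoid it, since coreless vortices can grow continuously in the bulk. They gave adiabatic routes into one triangular flux lattice and into the Harper–Hofstadter model at flux 1/3. Their analysis follows the minimum of a single-particle band, and interactions serve only to choose among degenerate minima.

Recent flux lattices have almost flat bands [4,5], for which interactions cannot be treated in this way. Later work on loading has largely concerned tight-binding models. It includes an experiment at flux 1/2 [6], optimized ramps in ladders [7] and simulations of loading into a Hofstadter band [8].

Another approach transfers atoms from a separate internal level with shaped light. This has been proposed for single vortices [9,10], for solitons by dark-state passage [11], and for small Laughlin states [12]. Rigorous adiabatic theorems for the Gross–Pitaevskii (GP) equation have been proved for localized or trapped condensates [13,14]. We know of no earlier result that connects a general interacting flux-lattice ground state to a uniform gas without a phase transition.

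In this paper we construct such a connection. We take from Refs. [9–11] the idea of a shaped transfer. Our main step is to choose the fields so that the transferred state is always the *global* energy minimum, using couplings that do not grow with the system.

We first show why an intensity ramp is not enough. We then give the protocol and bound its heating. Finally we show how the extra level can be dispensed with.

## II. Optical flux lattice

Consider bosons with internal levels $a=1,\dots,N$ on a two-dimensional torus $\Omega$. In units $\hbar=2M=1$, the mean-field energy is

$$
E[\Phi]=\int_\Omega |\nabla\Phi|^2+\Phi^\dagger(V-\mu)\Phi+\tfrac12 g(x,x),\qquad x_a=|\Phi_a|^2 .\tag{1}
$$

Here $V(\mathbf r)$ is any smooth Hermitian matrix, and $g(x,y)=\sum g_{ab}x_ay_b$ with $g_{ab}=g_{ba}>0$.

A *ground state* is a nonzero minimizer $\Psi$ of (1). It is smooth, and it also minimizes the energy at fixed atom number. Write

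$$
n_a=|\Psi_a|^2,\qquad \rho=|\Psi|^2,\qquad \mathbf j={\rm Im}\,\Psi^\dagger\nabla\Psi ,
$$

and rescale $g$ so that the mean density is 1. The GP equation is $L\Psi=0$, with $L=-\nabla^2+W$ and $W=V-\mu+{\rm diag}(gn)$. Minimality means that

$$
D[\Phi]\equiv E[\Phi]-E[\Psi]=\langle\Phi,L\Phi\rangle+\tfrac12\int g(x-n,x-n)\ge0 .\tag{2}
$$

We allow $\Psi$ to be degenerate and to have zeros. We do not assume $L\ge0$, so $\Psi$ need not be the lowest orbital of its own mean field.

The lattice of Ref. [3] has $V=V_0\,\mathbf B\cdot\hat{\boldsymbol\sigma}$, where $B_i=\cos(\mathbf k_i\cdot\mathbf r)$, $\mathbf k_3=\mathbf k_2-\mathbf k_1$ and $|\mathbf k_i|^2=K$. Let us see what an intensity ramp achieves when all couplings equal some $g>0$.

Take a spin direction $\mathbf m$, and put $B_\parallel=\mathbf m\cdot\mathbf B$ and $B_\perp=\langle-\mathbf m|\mathbf B\cdot\hat{\boldsymbol\sigma}|\mathbf m\rangle$. To first order in $V_0$ the condensate is

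$$
(1-pV_0B_\parallel)|\mathbf m\rangle-qV_0B_\perp|{-\mathbf m}\rangle,\qquad p=\frac1{K+2g},\quad q=\frac1K .
$$

The third-order energy per particle of this normalized state is the spatial average of

$$
V_0^3\left[(p^3/q)B_\parallel^3+(3pq-2q^2)B_\parallel|B_\perp|^2\right].
$$

The average of $B_\parallel|\mathbf B|^2$ is zero, and that of $B_\parallel^3$ is $\frac32m_xm_ym_z$. Omitting $\mu$, the energy per particle is therefore

$$
\frac g2-\Big(\frac p2+q\Big)V_0^2+\frac{3(q-p)^2(p+2q)}{2q}\,m_xm_ym_z\,V_0^3+O(V_0^4).\tag{3}
$$

A condensate that starts uniform and spin-up stays periodic under any ramp $V_0(t)$. It also stays invariant under $\hat\sigma_z$ combined with the translation $\mathbf d$ for which $\mathbf k_1\cdot\mathbf d=\mathbf k_2\cdot\mathbf d=\pi$. At $V_0=0$, the spin-up state is the unique minimizer with these symmetries and is nondegenerate, up to its phase. For small $V_0$, the least energy with these symmetries is thus (3) with $\mathbf m=\hat{\mathbf z}$.

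The state with $\mathbf m=-(1,1,1)/\sqrt3$ is lower by a positive multiple of $V_0^3$. Hence no intensity ramp reaches the ground state. By continuity, the same is true for nearly equal couplings ordered as in Ref. [3], $g_{\uparrow\downarrow}>g_{\downarrow\downarrow}>g_{\uparrow\uparrow}$. This does not contradict Ref. [3], which assumes weak interactions.

## III. Transfer from a reservoir level

### The protocol

Add a level $0$ with positive couplings $g_{00}$ and $g_{0a}$ such that

$$
g_{ab}<g_{0a}+g_{0b}\qquad(1\le a,b\le N).\tag{4}
$$

This holds whenever all the scattering lengths differ by less than a factor of two. Choose $0<\theta<1$ with

$$
\eta\equiv\max_{a,b\ge1}\frac{g_{ab}}{\theta\,(g_{0a}+g_{0b})}<1 .
$$

If $\rho$ has no zeros, $\theta=1$ is also allowed. Define the reservoir profile

$$
\sigma=\theta\rho+1-\theta,\qquad\beta=\sqrt\sigma .
$$

It is strictly positive, and $\sigma$ has mean 1.

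Write the enlarged spinor as $\Phi=(\phi_0,\Phi')$. We specify each point $\tau$ of the path by a state $\Psi_\tau$ and an operator $\mathcal L_\tau=-\nabla^2+\mathcal W_\tau(\mathbf r)$ that annihilates it. The applied potential is $\mathcal W_\tau$ minus the diagonal mean field of $\Psi_\tau$. As in (2), the excess energy is then

$$
D_\tau[\Phi]=\langle\Phi,\mathcal L_\tau\Phi\rangle+\frac12\int\sum_{a,b=0}^Ng_{ab}\,\delta n_a\,\delta n_b,\qquad\delta n_a=|\Phi_a|^2-|\Psi_{\tau,a}|^2 .\tag{5}
$$

The first stage shapes the reservoir and switches on the empty lattice. For $0\le\lambda\le1$, put $\beta_\lambda^2=1-\lambda+\lambda\sigma$ and

$$
\Psi_\lambda=(\beta_\lambda,0),\qquad\mathcal W_\lambda=\frac{\nabla^2\beta_\lambda}{\beta_\lambda}\oplus(\lambda W+\Lambda).\tag{6}
$$

At $\lambda=0$ this is a uniform BEC at rest, with the lattice levels uniformly detuned.

The second stage transfers the atoms. For $0\le\alpha\le\pi/2$, put

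$$
\Psi_\alpha=(\beta\cos\alpha,\ \Psi\sin\alpha),\qquad
\mathcal W_\alpha=\Big(\frac{\nabla^2\beta}{\beta}\oplus W\Big)+\Lambda\,\mathcal C_\alpha^\dagger\mathcal C_\alpha,\tag{7}
$$

where

$$
\mathcal C_\alpha\Phi=\Phi'\cos\alpha-\frac{\Psi}{\beta}\,\phi_0\sin\alpha .
$$

Thus $\Psi_\alpha$ is a dark state of the added coupling. The Raman matrix element from the reservoir to level $a$ is $-\Lambda\sin\alpha\cos\alpha\,\Psi_a/\beta$, of magnitude at most $\Lambda/(2\sqrt\theta)$. At $\alpha=\pi/2$ the reservoir is empty and decoupled, and the lattice levels see exactly $V-\mu$.

Let $\gamma_-$ and $\gamma_+$ be the smallest and largest couplings, including those of level 0. Let $V_{\min}$ be the lowest eigenvalue of $V(\mathbf r)$ over all $\mathbf r$. Put

$$
w=\mu-V_{\min},\qquad P=\frac w{\gamma_-},\qquad\delta=\frac{(1-\eta)\theta\gamma_-}{24\gamma_+},
$$

and define

$$
\Lambda_*=\begin{cases}3w&\text{for equal couplings and }\theta\ge3/4,\\[2pt]9\gamma_+P/\delta^2&\text{otherwise.}\end{cases}\tag{8}
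$$

**Result 1.** *Let $\Psi$ be any ground state and let $\Lambda>\Lambda_*$. Before the end point, $\Psi_\tau$ is the unique ground state up to a constant phase. In the second stage, every $\Phi$ obeys*

$$
D_\alpha[\Phi]\ \ge\ \int\sigma\,\Big|\nabla\frac{\phi_0}\beta\Big|^2+(\Lambda-\Lambda_*)\,\|\mathcal C_\alpha\Phi\|^2 .\tag{9}
$$

The threshold (8) does not involve the system size, the bandwidth or the barriers between competing vortex lattices. Inequality (9) rules out both local instabilities and first-order transitions along the path.

### Proof of Result 1

At a maximum of $\rho$, the GP equation gives

$$
0\ge\tfrac12\nabla^2\rho=|\nabla\Psi|^2+\Psi^\dagger W\Psi\ge\rho(\gamma_-\rho-w).
$$

Hence $\rho\le P$. Since $\rho$ has mean 1, also $P\ge1$ and $\sigma\le P$.

In the first stage, $W\ge-w$, and the interaction density in (5) is at least $-\gamma_+P|\Phi'|^2$. Factoring out the positive solution $\beta_\lambda$, as in Ref. [15], gives

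$$
D_\lambda[\Phi]\ge\int\beta_\lambda^2\,|\nabla(\phi_0/\beta_\lambda)|^2+(\Lambda-w-\gamma_+P)\|\Phi'\|^2 .\tag{10}
$$

The last coefficient is positive.

For the second stage let $s=\sin^2\alpha$. By continuity it suffices to treat $0<s<1$. Write $\Phi'=A\sin\alpha$ and $\phi_0=\beta f\cos\alpha$, and put

$$
x_a=|A_a|^2,\qquad u=|f|^2-1,\qquad d=|A-f\Psi|,\qquad\ell(x)=\sum_{a\ge1}g_{0a}x_a .
$$

Then $|\mathcal C_\alpha\Phi|^2=s(1-s)d^2$. Dropping the nonnegative $g_{00}$ term from (5), we have

$$
D_\alpha\ge(1-s)\!\int\!\sigma|\nabla f|^2+s\langle A,LA\rangle+\int\Big\{\frac{s^2}2g(x-n,x-n)+s(1-s)\big[\Lambda d^2+\sigma u\,\ell(x-n)\big]\Big\}.\tag{11}
$$

Inserting (2) directly would leave a negative term quartic in $A$, which no Raman coupling can control. We apply (2) instead to the truncated field

$$
\hat A=A\min(1,\sqrt P/|A|),
$$

which satisfies $|\nabla\hat A|\le|\nabla A|$. Let $y_a=|\hat A_a|^2$ and $z=x-y$, and write $|z|_1=\sum_a|z_a|$. Each $z_a$ is nonnegative. Since $\hat A$ is parallel to $A$,

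$$
A^\dagger WA-\hat A^\dagger W\hat A\ge-w|z|_1+g(n,z).
$$

Therefore $D[\hat A]\ge0$ implies

$$
\langle A,LA\rangle\ge-\int h,\qquad h=\tfrac12g(y-n,y-n)+w|z|_1-g(n,z).\tag{12}
$$

Wherever $z\ne0$ we have $|y|_1=P$, so $g(y,z)\ge w|z|_1$. This gives the first of the bounds

$$
h\le\tfrac12g(x-n,x-n),\qquad h\le\tfrac12g(n,n)+\gamma_+P|A|^2 .\tag{13}
$$

The second follows from $|y|_1\le P$ and $w\le\gamma_+P$.

By (11), (12) and the first bound in (13), inequality (9) follows from the pointwise estimate

$$
\mathcal F\equiv\sigma u\,\ell(x-n)-h\ \ge\ -\Lambda_*d^2 .\tag{14}
$$

*Equal couplings.* Put $X=|A|$, $t=X-|f|\sqrt\rho$ and $a=X^2-\rho$. Then $|t|\le d$, and

$$
\sigma ua=\sigma(X|f|-\sqrt\rho)^2-\sigma t^2\ge\tfrac34(a-Xt)^2-Pt^2 .
$$

The Cauchy–Schwarz inequality gives

$$
\tfrac34(a-Xt)^2+2Pt^2\ge\frac{a^2}{4/3+X^2/(2P)} .
$$

We claim that the right side is at least $h/g$. For $X^2\le P$ this holds because $h/g=a^2/2$. For $X^2=P(1+r)$ with $r>0$,

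$$
a^2=2h/g+P^2r^2,\qquad0\le h/g\le P^2(r+\tfrac12).
$$

The claim then follows from $(r+\frac12)(\frac r2-\frac16)\le r^2$. Hence $\mathcal F\ge-3gPt^2\ge-3wd^2$.

*General couplings.* The definitions of $\eta$ and $\sigma$ give

$$
\tfrac12g(n,n)\le\eta\theta\rho\,\ell(n)\le\eta\,\sigma\ell(n).\tag{15}
$$

Suppose first that $d\ge\delta|f|\sqrt\rho$, which includes all zeros of $\rho$. Then $|A|\le2d/\delta$. Expanding $\mathcal F$ and using (15) and the second bound in (13),

$$
\mathcal F\ge-\gamma_+P(2|A|^2+\rho|f|^2)\ge-9\gamma_+Pd^2/\delta^2 .
$$

Now suppose that $d<\delta|f|\sqrt\rho$. Write $x-n=un+e$, so that $|e|_1\le3|f|\sqrt\rho\,d$. By (15), the first bound in (13) and $\rho\le\sigma/\theta$,

$$
\mathcal F\ge(1-\eta)\gamma_-\sigma\rho u^2-\frac{\gamma_+\sigma}\theta|u||e|_1-\frac{\gamma_+}2|e|_1^2 .
$$

If $|f|^2>2$, then $|e|_1\le6\delta\rho u$, and the right side is nonnegative by the choice of $\delta$. If $|f|^2\le2$, then $|e|_1^2\le18\rho d^2$. Minimizing over $|u|$ gives

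$$
\mathcal F\ge-9\gamma_+P\Big[1+\frac{\gamma_+}{2\theta^2(1-\eta)\gamma_-}\Big]d^2\ge-\Lambda_*d^2 .
$$

This proves (14), and hence (9), for every real $\alpha$.

Finally, suppose $D_\tau[\Phi]=0$ before the end point. By (9) or (10), $\Phi$ is a constant multiple of $\Psi_\tau$. By (5), that constant has modulus one. ∎

## IV. Finite ramp time

Uniqueness alone does not ensure adiabaticity in a large system, because the phonon gap closes. We now bound the heating directly.

Assume that $V$ and $\Psi$ have a common unit cell, and that $\Psi$ is a ground state on tori of $m\times m$ cells for arbitrarily large $m$. On these tori,

$$
D[e^{i\mathbf k\cdot\mathbf r}\Psi]=\int(\rho k^2+2\mathbf k\cdot\mathbf j)\ge0
$$

for every allowed $\mathbf k$, so the mean current vanishes. Since also $\nabla\cdot\mathbf j=0$, we can write $\mathbf j=\nabla^\perp\chi\equiv(-\partial_y\chi,\partial_x\chi)$ with $\chi$ periodic. Below, all constants are independent of the torus and of the ramp time.

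Call $\Psi$ *coreless* if $\rho$ has no zeros. Call it *stiff* if, in addition, there is a $\kappa>0$ such that

$$
D[F\Psi+\Xi]+\|\Xi\|^2\ge\kappa\|\nabla F\|^2\tag{16}
$$

for all scalar functions $F$ and all $\Xi$ with $\Psi^\dagger\Xi=0$. This says that twisting the condensate at fixed spin texture costs gradient energy. It permits degenerate ground states with different textures.

Run each stage linearly over a time $T\ge1$. Let $\Phi(t)$ be any smooth solution of the GP equation with mean density 1. It need not have the period of the lattice. Let $\mathcal E=D_\tau[\Phi]/|\Omega|$ be its excess energy per particle, with initial and final values $\mathcal E_0$ and $\mathcal E_f$. Put $\Delta=\mathcal E_0+T^{-2}$.

**Result 2.**

*(a) For every $\epsilon>0$ there is a constant $C_\epsilon$ such that $\mathcal E_f\le\epsilon+C_\epsilon\Delta$.*

*(b) If $\Psi$ is coreless and $\theta=1$, there is a $k\ge1$ such that $\mathcal E_f\le C\Delta^{1/k}$ for $\Delta\le1$.*

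*(c) If $\Psi$ is stiff, take $\theta=1$ and add the pinning potential $\Lambda\sin^2\!\alpha\,(1-\Psi\Psi^\dagger/\rho)$ to the lattice levels. Remove it suddenly at the end. Then*

$$
\mathcal E_f\le C\,(\mathcal E_0+T^{-2}).\tag{17}
$$

At the end point, (5) and $\ell(n)\le\gamma_+P\rho/\sigma$ give

$$
D_{\pi/2}[\Phi]\ge D[\Phi']+\int\sigma|\nabla(\phi_0/\beta)|^2+(\Lambda-\gamma_+P)\int\frac\rho\sigma|\phi_0|^2 .\tag{18}
$$

Thus $\mathcal E_f$ bounds the excess energy in the target lattice. By the Poincaré inequality on each cell, it also bounds the fraction of atoms left in the reservoir, up to a constant.

### Proof of Result 2

*Moving frame.* Following Kato [16], we pass to a frame in which the ground state is fixed. Consider a closed part of the path on which $\rho_\tau=|\Psi_\tau|^2$ is positive.

Moser's construction [17] gives smooth deformations $\varphi_\tau$ of the torus, commuting with cell translations, with $(\rho_\tau\circ\varphi_\tau)\det\nabla\varphi_\tau=1$. They are the flow of the periodic field $-\rho_\tau^{-1}\nabla(\nabla^2)^{-1}\partial_\tau\rho_\tau$. Also choose smooth periodic unitary matrices $R_\tau(\mathbf r)$ with first column $\Psi_\tau/\sqrt{\rho_\tau}$, by transport along the path from the uniform state. Then

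$$
\Phi=\mathcal U_\tau X\equiv\sqrt{\rho_\tau}\,R_\tau\,(X\circ\varphi_\tau^{-1})
$$

defines a unitary map. With $X=(X_0,\xi)$, the ground state is $X=(1,0)$. Define

$$
\tilde D_\tau[X]=D_\tau[\mathcal U_\tau X],\qquad S[X]=\int|\nabla X|^2+|\xi|^2+(|X|^2-1)^2 .
$$

*Two estimates.* For any decomposition $\Phi=F\Psi_\tau+\Xi$, integration by parts and $\mathcal L_\tau\Psi_\tau=0$ give

$$
\begin{aligned}
\langle\Phi,\mathcal L_\tau\Phi\rangle={}&\int\big[\rho_\tau|\nabla F|^2-4\chi_\tau\,{\rm Im}(\partial_x\bar F\,\partial_yF)\big]\\
&+2\,{\rm Re}\int(\nabla\Xi^\dagger\,\Psi_\tau-\Xi^\dagger\nabla\Psi_\tau)\cdot\nabla F+\langle\Xi,\mathcal L_\tau\Xi\rangle .
\end{aligned}\tag{19}
$$

Here $\chi_\tau$ is the stream function of $\Psi_\tau$.

Take $F=X_0\circ\varphi_\tau^{-1}$ and change variables. Then (19) becomes a quadratic form in $\nabla X$ and $\xi$, with smooth periodic coefficients. Each $\delta n_a$, and each of its $\tau$-derivatives, is bounded by $C(\,||X|^2-1|+|X||\xi|\,)$. Moreover,

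$$
|X|^2|\xi|^2\le2|\xi|^2+4(|X|^2-1)^2 .
$$

Hence

$$
|\partial_\tau\tilde D_\tau|+|\partial_\tau^2\tilde D_\tau|\le CS .\tag{20}
$$

Next, for an arbitrary decomposition, (19) is at least

$$
\tfrac12\|\nabla\Xi\|^2-C(\|\nabla F\|^2+\|\Xi\|^2).
$$

The interaction density is at least $c(|X|^2-1)^2-C|\xi|^2$. For large $|X|$ this follows from $\gamma_->0$. For bounded $|X|$ it follows from $\delta n_a=|\Psi_{\tau,a}|^2(|X|^2-1)+O(|\xi|)$. We also have $\|\xi\|\le C\|\Xi\|$ and $\|\nabla X\|\le C(\|\nabla F\|+\|\nabla\Xi\|+\|\Xi\|)$. Together these give

$$
S\le C\big(D_\tau[\Phi]+\|\nabla F\|^2+\|\Xi\|^2\big).\tag{21}
$$

In the first stage, (10) and (21) give $\tilde D_\lambda\ge cS$. In the second, take

$$
F=\frac{\phi_0}{\beta\cos\alpha},\qquad\Xi=\Big(0,\frac{\mathcal C_\alpha\Phi}{\cos\alpha}\Big).
$$

Then (9) and (21) give

$$
\tilde D_\alpha\ge c\cos^2\!\alpha\;S .\tag{22}
$$

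For a coreless target, $c$ is uniform up to $\alpha=\pi/2$. Otherwise it is uniform on each interval $\alpha\le\pi/2-\epsilon$.

*Energy balance.* The motion of $X$ has the Hamiltonian

$$
H=\tilde D_\tau+\dot\tau\,\langle X,G_\tau X\rangle,\qquad G_\tau=-i\,\mathcal U_\tau^{-1}\partial_\tau\mathcal U_\tau .
$$

The generator has the form

$$
\langle X,G_\tau X\rangle=\int\mathbf b_\tau\cdot{\rm Im}(X^\dagger\nabla X)+X^\dagger\mathcal K_\tau X ,
$$

with smooth periodic coefficients. A global phase removes the spatial mean of $(\mathcal K_\tau)_{00}$. That entry may then be taken to multiply $|X|^2-1$, and all remaining terms contain $\nabla X$ or $\xi$. Since $\|X\|^2=|\Omega|$, the Cauchy–Schwarz inequality gives

$$
|\langle X,G_\tau X\rangle|+|\langle X,\partial_\tau G_\tau X\rangle|\le C\sqrt{|\Omega|\,S}.\tag{23}
$$

For a linear ramp,

$$
\dot H=\dot\tau\,\partial_\tau\tilde D_\tau+\dot\tau^2\langle X,\partial_\tau G_\tau X\rangle .\tag{24}
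$$

Suppose that $\tilde D_\tau\ge cS$ on an interval. For large enough $C_1$, (23) shows that

$$
Y=H/|\Omega|+C_1T^{-2}
$$

lies between two positive multiples of $\mathcal E+T^{-2}$. Equations (20), (23) and (24) then give $\dot Y\le CY/T$. So $\mathcal E+T^{-2}$ grows by at most a constant factor on that interval.

*Part (a).* Apply this to the first stage and to $\alpha\le\pi/2-\epsilon$. In the laboratory frame, $dD_\alpha/dt=\dot\alpha\,\partial_\alpha D_\alpha$. The applied potential has bounded $\alpha$-derivative, so $|\partial_\alpha D_\alpha|\le C|\Omega|$. The remaining interval therefore adds at most $C\epsilon$ to $\mathcal E$. Rescaling $\epsilon$ proves (a).

*Part (b).* Now $\rho_\alpha=\rho$, so $\varphi_\alpha$ is fixed. We may take $R_\alpha$ to evolve by rotation in the plane of $(1,0)$ and $(0,\Psi)$. For fixed $X$, the function $\tilde D_\alpha$ is nonnegative for all real $\alpha$, and its second derivative is at most $CS$. Taylor's formula then gives Glaeser's inequality [18], and with (22),

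$$
|\partial_\alpha\tilde D_\alpha|\le C\sqrt{S\tilde D_\alpha}\le C\tilde D_\alpha/\cos\alpha .
$$

On $\alpha\le\pi/2-\epsilon$, repeat the energy balance with $Y=H/|\Omega|+C_1(\epsilon T)^{-2}$. This gives $\dot Y\le CY/(T\cos\alpha)$. Integrating, and adding the final interval, we obtain

$$
\mathcal E_f\le C\epsilon^{1-k}\Delta+C\epsilon
$$

for some fixed $k$. Choose $\epsilon=\Delta^{1/k}$.

*Part (c).* The pinning potential is nonnegative and annihilates $\Psi_\alpha$, so the preceding estimates remain valid. At $\alpha=\pi/2$, write $\Phi'=F\Psi+\Xi'$ with $\Psi^\dagger\Xi'=0$. By (18), the pinned energy is at least

$$
D[\Phi']+\Lambda\|\Xi'\|^2+(\Lambda-\gamma_+P)\|\phi_0\|^2 .
$$

By (16) and (21), the pinned energy is therefore at least $cS$. By (20), such a bound holds in a fixed neighbourhood of $\pi/2$, and (22) covers the rest of the stage. The energy balance thus applies to the whole path. Removing the pinning can only lower the excess energy. ∎

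## V. Two-level atoms

A one-component ground state in a real potential has constant phase. At least two levels are therefore needed to produce ground-state currents with local potentials. We now show that two are enough.

**Result 3.** *Let $N\ge2$, with all couplings equal to $g$. Let $\Psi$ be a stiff periodic ground state as in Sec. IV, with $\mathbf j\not\equiv0$. Then there is a piecewise smooth path of periodic $N\times N$ potentials, independent of the system size, from a constant matrix to $V-\mu$. Its ground state changes continuously from a uniform BEC to $\Psi$, and is unique up to phase before the end point. The heating obeys (17).*

The idea is to alternate fine stripes of the target spin texture with stripes of an almost uniform one. The latter play the part of the reservoir. This is a form of the corrugation method of Nash and Gromov [19]. The representation of flows by unit spinors also appears in work on Clebsch maps [20].

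### Potentials from states

Let $\Psi_\tau$ be a smooth family of coreless periodic spinors with currents $\nabla^\perp\chi_\tau$. Suppose that

$$
q_\tau(F)\equiv\int\Big[\rho_\tau|\nabla F|^2-4\chi_\tau\,{\rm Im}(\partial_x\bar F\partial_yF)+\frac g2\rho_\tau^2(|F|^2-1)^2\Big]\ge c\,\|\nabla F\|^2 .\tag{25}
$$

Since the current is divergence free, $\Psi_\tau^\dagger\nabla^2\Psi_\tau$ is real. With $Q_\tau=1-\Psi_\tau\Psi_\tau^\dagger/\rho_\tau$, the matrix

$$
\mathcal W_\tau=\frac{(\nabla^2\Psi_\tau)\Psi_\tau^\dagger+\Psi_\tau(\nabla^2\Psi_\tau)^\dagger}{\rho_\tau}-\frac{\Psi_\tau^\dagger\nabla^2\Psi_\tau}{\rho_\tau^2}\,\Psi_\tau\Psi_\tau^\dagger+\Lambda Q_\tau
$$

is Hermitian and satisfies $\mathcal W_\tau\Psi_\tau=\nabla^2\Psi_\tau$.

For $\Phi=F\Psi_\tau+\Xi$ with $\Psi_\tau^\dagger\Xi=0$,

$$
(|\Phi|^2-\rho_\tau)^2\ge\rho_\tau^2(|F|^2-1)^2-2\rho_\tau|\Xi|^2 .
$$

The cross term in (19) is at most $C\|\Xi\|\|\nabla F\|$ in magnitude. For sufficiently large $\Lambda$, therefore,

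$$
D_\tau[\Phi]\ge\tfrac c2\|\nabla F\|^2+\|\Xi\|^2 .
$$

This gives uniqueness. Through (21) and the energy balance, it also gives (17).

When $\Psi_\tau=\Psi$, the matrix $\mathcal W_\tau-W$ annihilates $\Psi$ and is nonnegative for large $\Lambda$. We switch it off linearly at the end. This lowers the excess energy and preserves uniqueness until the end point.

It remains to construct states satisfying (25). We first deform the uniform state into $(\sqrt\rho,0,\dots,0)$ through positive functions. These carry no current, so (25) is immediate.

From then on the density stays equal to $\rho$. Put $\kappa_1=\min(\kappa,\min\rho)$. The functional $q_\tau$ is affine in $\chi_\tau$. It is at least $\kappa_1\|\nabla F\|^2$ when $\chi_\tau=0$, and also when $\chi_\tau=\chi$, by (16). So (25) holds provided that

$$
\|\chi_\tau-s(\tau)\chi\|_\infty\le\kappa_1/4\qquad\text{for some }s(\tau)\in[0,1].\tag{26}
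$$

### Construction of the states

*Removing sources of current.* For a periodic unit spinor $\zeta$, let $\mathbf v(\zeta)={\rm Im}\,\zeta^\dagger\nabla\zeta$. Solve $\nabla\cdot[\rho(\mathbf v+\nabla\vartheta)]=0$ for periodic $\vartheta$ of zero mean. The state $\sqrt\rho\,e^{i\vartheta}\zeta$ then has current

$$
\rho(\mathbf v+\nabla\vartheta)=\mathbf J[\mathbf v]+\nabla^\perp\chi[\mathbf v],
$$

where $\mathbf J$ is constant. All stream functions are taken to have zero mean.

The maps $\mathbf J[\cdot]$ and $\chi[\cdot]$ are linear and vanish on gradients of periodic functions. By elliptic regularity and Sobolev embedding on one cell, they are compact from $L^4$ into $\mathbb R^2$ and the continuous functions, respectively. We need a path of spinors with $\mathbf J=0$ that satisfies (26).

*The two textures.* The target texture $\zeta^{(0)}=\Psi/\sqrt\rho$ has $\mathbf J=0$. Its vorticity is not identically zero. Otherwise $\mathbf v$ would be a constant plus a gradient, and we would have $\int\rho|\mathbf v|^2=\int\mathbf j\cdot\mathbf v=0$.

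For the second texture, take two real bump functions $b_1,b_2$ with disjoint supports inside a cell. Extend

$$
\psi=b_1e^{i\mathbf p_1\cdot\mathbf r}+b_2e^{i\mathbf p_2\cdot\mathbf r}
$$

periodically. The spinor $(\sqrt{1-t^2|\psi|^2},\,t\psi,\,0,\dots)$ has $\mathbf v=t^2(b_1^2\mathbf p_1+b_2^2\mathbf p_2)$. The condition $\mathbf J=0$ consists of two linear equations for four unknowns, so it has a nonzero solution $(\mathbf p_1,\mathbf p_2)$.

Raise $t$ from zero to a small value, keeping $\|\chi[\mathbf v]\|_\infty\le\kappa_1/8$. This part of the path satisfies (26) with $s=0$. It ends in a texture $\zeta^{(1)}$ with nonzero vorticity.

*Adjusting the mean current.* Each $\zeta^{(i)}$ lies in a smooth family $\zeta^{(i)}_{\mathbf c}$ with $\mathbf J=\mathbf c$, for small $\mathbf c\in\mathbb R^2$.

To see this, displace the texture along a periodic vector field $\mathbf Y$. Up to a gradient, $\mathbf v$ changes at the rate $({\rm curl}\,\mathbf v)\mathbf Y^\perp$. This can be any smooth field supported in a small open set where ${\rm curl}\,\mathbf v\neq0$.

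For $\mathbf e\ne0$, the number $\mathbf e\cdot\mathbf J[\mathbf v]$ is the mean of $\rho\,\nabla u_{\mathbf e}\cdot\mathbf v$. Here $\nabla\cdot(\rho\nabla u_{\mathbf e})=0$, and $u_{\mathbf e}-\mathbf e\cdot\mathbf r$ is periodic. By unique continuation, $\nabla u_{\mathbf e}$ cannot vanish on an open set. The variations of $\mathbf J$ therefore span $\mathbb R^2$, and the inverse function theorem gives the family.

*Stripes.* A smooth map from the cell to $S^{2N-1}$ misses a point, since $2N-1\ge3$, and so can be deformed to a constant. Hence there is a smooth family of unit spinors $Z_{\mathbf c}(\mathbf r,\nu)$ joining $\zeta^{(0)}_{\mathbf c}$ at $\nu=0$ to $\zeta^{(1)}_{\mathbf c}$ at $\nu=1$. Multiplying it by $\exp(-\int_0^\nu Z^\dagger\partial_\nu Z\,d\nu)$, we arrange that

$$
Z^\dagger\partial_\nu Z=0 .\tag{27}
$$

This changes the end point only by the exponential of a periodic imaginary function, which affects neither $\mathbf J$ nor $\chi$.

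Let $\Theta$ be a smooth step from 0 on $(-\infty,0]$ to 1 on $[1,\infty)$. Take a reciprocal lattice vector $\mathbf G\neq0$, an integer $m$ and $0<\epsilon<1$. For $0\le\tau\le1$, define

$$
\nu_\tau(y)=\Theta\Big(\frac{\cos y+2-4\tau}{\epsilon}\Big),\qquad\zeta_{\tau,\mathbf c}(\mathbf r)=Z_{\mathbf c}\big(\mathbf r,\nu_\tau(m\,\mathbf G\cdot\mathbf r)\big).
$$

Then $\nu_0\equiv1$ and $\nu_1\equiv0$. Let $s(\tau)$ be the fraction of a period on which $\nu_\tau=0$. The walls, where $0<\nu_\tau<1$, occupy a fraction $O(\sqrt\epsilon)$.

By (27), the rapid variation across a wall contributes nothing to the velocity. Thus $\mathbf v(\zeta_{\tau,\mathbf c})$ and its $\mathbf c$-derivatives are bounded independently of $m$ and $\epsilon$. As $m\to\infty$, they converge weakly to their averages over the fast variable, uniformly in $\tau$ and $\mathbf c$. Compactness gives

$$
\begin{aligned}
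\mathbf J&=\mathbf c+O(\sqrt\epsilon)+o(1),\\
\chi[\mathbf v]&=s\,\chi[\mathbf v(\zeta^{(0)}_{\mathbf c})]+(1-s)\,\chi[\mathbf v(\zeta^{(1)}_{\mathbf c})]+O(\sqrt\epsilon)+o(1).
\end{aligned}
$$

The first estimate holds together with its first $\mathbf c$-derivatives. The second holds in the supremum norm.

Choose $\epsilon$ small and then $m$ large. By the contraction principle, $\mathbf J=0$ has a unique small solution $\mathbf c(\tau)$. It is smooth and vanishes at both ends. The resulting states join the texture $\zeta^{(1)}$ to $\Psi$ and satisfy (26). Every choice was made on one cell, so none depends on the system size. ∎

## VI. Conclusion

Adiabatic loading of a vortex lattice requires neither weak interactions nor a special band structure. With one reservoir level satisfying (4), every mean-field ground state is the end point of an explicit path of unique ground states. For equal couplings, any $\Lambda>3(\mu-V_{\min})$ suffices.

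For periodic targets and a sufficiently cold initial gas, the time needed to reach a given energy per particle is independent of the size of the gas. In the stiff case, the proof also bounds by $C(\mathcal E_0+T^{-2})$ the fraction of atoms whose local spin is orthogonal to the chosen texture. This limits domains of competing lattices, and could be tested by spin-resolved imaging.

These results concern GP theory, so they exclude quantum depletion and photon scattering. The fields must be computed from the target $\Psi$, and they generally contain more Fourier components than the lattice itself. The reservoir protocol involves only $\Psi$ and its first two derivatives. The two-level protocol may need much finer structure, and should be read as a proof that no further level is necessary in principle.
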